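\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks[1]

\def\Fq{\mathbb{F}_q}
\def\OO{\mathcal{O}}
\def\FF{\mathcal{F}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\MM{{\rm M}}
\def\GL{{\rm GL}}
\def\EE{\mathbb{E}}
\def\pp{\mathfrak{p}}
\def\hh{\mathfrak{h}}
\def\be{\mathbf{e}}
\def\Nab{\mathsf{N}}
\def\ind{\operatorname{ind}}
\def\len{\operatorname{len}}
\def\diag{\operatorname{diag}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

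\title[Krylov lattices and Macdonald polynomials]{Krylov lattices, Macdonald polynomials\\ and the nabla operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The number of subspaces of $\Fq^n$ with a given profile under a linear operator is governed by the $q$-Whittaker functions, which are the Macdonald polynomials $P_\mu(X;q,t)$ at $t=0$. We show that the parameter $t$ appears when $\Fq$ is replaced by a complete discrete valuation ring with residue field $\Fq$. For every operator over such a ring, the generating function for lattices with profile $\mu$, counted by the defect of their Krylov flags, is a scalar product with $P_\mu(X;q,t)$. Diagonal operators give the monomial coefficients of Macdonald polynomials, and the constant term gives a new solution to the problem of Bender, Coley, Robbins and Rumsey. We deduce that multiplying an arbitrary operator by a uniformizer acts on its generating function of invariant lattices by the nabla operator of Bergeron and Garsia. This determines the generating function for every diagonal operator. We also express the Igusa zeta function of every block Krylov determinant through Macdonald polynomials, and obtain two-parameter versions of the splitting subspace formula and the Touchard--Riordan formula.
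\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Suppose $T$ is an $n\times n$ matrix over a field and $W$ is a space of column vectors. The \emph{$T$-profile} of $W$ is the integer partition $\mu$ determined by
\begin{align*}
\mu_1+\cdots+\mu_j=\dim(W+TW+\cdots+T^{j-1}W)\qquad(j\geq1).
\end{align*}
For $T\in\MM_n(\Fq)$, write $\sigma(\mu,T)$ for the number of subspaces whose $T$-profile is $\mu$. Bender, Coley, Robbins and Rumsey \cite{BCRR} asked for this number. A subspace with profile $\mu$ generates an invariant subspace of dimension $|\mu|$, so the essential case is $|\mu|=n$, and we assume this throughout.

Ram and Schlosser \cite{RS} answered the question for diagonal $T$. They discovered that the answer is, up to an explicit factor, a monomial coefficient of the $q$-Whittaker function $P_\mu(X;q,0)$. Ram \cite{Ram} used their result to treat all operators. To state his theorem, consider the symmetric function
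\begin{align*}
F_T=\sum_{0=U_0\subseteq U_1\subseteq\cdots}\ \prod_{i\geq1}x_i^{\dim U_i/U_{i-1}},
\end{align*}
summed over chains of $T$-invariant subspaces which eventually reach $\Fq^n$. Put $(a;q)_r=\prod_{i=0}^{r-1}(1-aq^i)$ and
\begin{align*}
\epsilon_\mu=\frac{(-1)^{n-\mu_1}\,q^{\sum_{j\geq2}\binom{\mu_j}2}}{\prod_{i\geq1}(q;q)_{\mu_i-\mu_{i+1}}}.
\end{align*}
In terms of the Hall scalar product and plethystic notation, \cite[Thm.\ 1.4]{Ram} reads
\begin{align}\label{eq:ram}
\sigma(\mu,T)=\epsilon_\mu\,\big\langle F_T[X(1-q)],\,P_\mu(X;q,0)\big\rangle.
\end{align}
The right hand side makes sense for the Macdonald polynomial $P_\mu(X;q,t)$ itself, which suggests the following question.

\begin{problem}\label{prob:main}
Is there a counting problem about profiles whose answer is the right hand side of \eqref{eq:ram} with $P_\mu(X;q,t)$ in place of $P_\mu(X;q,0)$?
\end{problem}

We show that the profile problem over a local ring has this property. Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$, residue field $\Fq$ and fraction field $K$. The basic examples are $\mathbb{Z}_p$ and $\Fq[[z]]$. Write $\OO_k=\OO/\pi^k\OO$. A bar denotes reduction modulo $\pi$ and $\len$ denotes the length of a module. Let $\mu=(\mu_1,\ldots,\mu_d)$ have $d$ parts, set $\mu_0=\mu_{d+1}=0$, and define
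\begin{align*}
D=\sum_{i\geq 1}\mu_i\mu_{i+1},\qquad \gamma_i=\mu_{i-1}-\mu_{i+1}\quad(1\leq i\leq d).
\end{align*}

\begin{definition}\label{def:krylov}
Let $\Delta\in\MM_n(\OO)$. A \emph{Krylov flag} of shape $\mu$ over $\OO_k$ is a chain of submodules $W\subseteq V_1\subset\cdots\subset V_d=\OO_k^n$ such that, with $V_0=0$,
\begin{enumerate}
\item $V_i/V_{i-1}$ is free of rank $\mu_i$ for $1\leq i\leq d$;
\item $\Delta V_i\subseteq V_{i+1}$ for $1\leq i<d$;
\item $W+\Delta W+\Delta^2W+\cdots=\OO_k^n$.
\end{enumerate}
Its \emph{defect} is the vector $\be=(e_1,\ldots,e_d)$ given by $e_i=\len V_i/(V_{i-1}+\Delta^{i-1}W)$.
\end{definition}

The defect is zero precisely when $V_i=W+\cdots+\Delta^{i-1}W$ for all $i$. Thus Krylov flags of defect zero over $\OO_1$ are the same as subspaces with $\bar\Delta$-profile $\mu$. We will see that, for $k>\max_i e_i$, the number of Krylov flags over $\OO_k$ with shape $\mu$ and defect $\be$ equals $q^{(k-1)D}\sigma_\be(\mu,\Delta)$, where $\sigma_\be(\mu,\Delta)$ does not depend on $k$. With $|\be|=\sum_ie_i$, define
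\begin{align*}
Z_\mu(\Delta;t)=\sum_{\be}\sigma_\be(\mu,\Delta)\,q^{\gamma\cdot\be}\,t^{|\be|}.
\end{align*}
The constant term of this series is $\sigma(\mu,\bar\Delta)$. Our main result solves Problem \ref{prob:main}.

\begin{theorem}\label{thm:main}
For every $\Delta\in\MM_n(\OO)$ and every partition $\mu$ of $n$,
\begin{align*}
Z_\mu(\Delta;t)=\epsilon_\mu\,\big\langle F_{\bar\Delta}[X(1-q)],\,P_\mu(X;q,t)\big\rangle.
\end{align*}
\end{theorem}

The proof uses neither \eqref{eq:ram} nor the diagonal case, so it also gives a new proof of both. For diagonal operators we obtain all monomial coefficients of Macdonald polynomials. The formula of Ram and Schlosser is the case $t=0$ of the next statement, in which $[r]_q!=(q;q)_r/(1-q)^r$.

\begin{corollary}\label{cor:diag}
Write $P_\mu(X;q,t)=\sum_\nu a_{\mu\nu}(q,t)m_\nu$. If $\bar\Delta$ is diagonal and its distinct entries have multiplicities $\nu_1,\nu_2,\ldots$, then
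\begin{align*}
Z_\mu(\Delta;t)=(q-1)^{n-\mu_1}\,q^{\sum_{j\geq2}\binom{\mu_j}2}\,\frac{\prod_{i}[\nu_i]_q!}{\prod_{i}[\mu_i-\mu_{i+1}]_q!}\;a_{\mu\nu}(q,t).
\end{align*}
\end{corollary}

Over $\OO$ there is an operation with no counterpart over $\Fq$: one may multiply $\Delta$ by $\pi$ without changing any profile over $K$. This leads to our second result. If $L\subseteq\OO^n$ is a $\Delta$-invariant submodule of finite index, let $\ind L=\len\OO^n/L$ and let $\Delta_L$ be the matrix of $\Delta$ in a basis of $L$. Summing over all such $L$, define
\begin{align*}
\FF_\Delta=\sum_Lt^{\ind L}\,F_{\bar\Delta_L}.
\end{align*}
The coefficient of $x_1^n$ in $\FF_\Delta$ is the submodule zeta function of $\Delta$. When $\OO=\Fq[[z]]$, the series $\FF_\Delta$ counts points on parabolic Quot schemes of the spectral curve of $\Delta$. Let $\nabla_{q,t}$ be the nabla operator of Bergeron and Garsia \cite{BG}, and let $\omega$ be the usual involution on symmetric functions.

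\begin{theorem}\label{thm:nabla}
For every $\Delta\in\MM_n(\OO)$,
\begin{align*}
\omega\FF_{\pi\Delta}=q^{\binom n2}\,\nabla_{q^{-1},t}\;\omega\FF_\Delta.
\end{align*}
\end{theorem}

No regularity, semisimplicity or tameness is assumed, and $\OO$ may have any characteristic. The theorem determines $\FF_\Delta$ for all diagonal matrices over $\OO$ (Theorem \ref{thm:diagonal}). In particular, it gives the submodule zeta function of a diagonal integer matrix at every prime. Rossmann's formula \cite{Ros}, which applies to arbitrary integer matrices, excludes finitely many primes.

Our third result concerns rectangular profiles. Let $n=md$ and normalize the absolute value on $K$ by $|\pi|=q^{-1}$. The Igusa zeta function \cite{Igusa} of the block Krylov determinant of $\Delta$ is
\begin{align*}
I_\Delta(s)=\int_{\MM_{n\times m}(\OO)}\big|\det(B,\Delta B,\ldots,\Delta^{d-1}B)\big|^s\,dB\qquad(\operatorname{Re}s>0),
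\end{align*}
where the Haar measure has total mass $1$.

\begin{theorem}\label{thm:igusa}
For every $\Delta\in\MM_n(\OO)$ we have, with $t=q^{-s-m}$,
\begin{align*}
I_\Delta(s)=(-1)^nq^{-n(m+1)/2}\,\big\langle\FF_\Delta[X(1-q)],\,P_{(m^d)}(X;q,t)\big\rangle.
\end{align*}
\end{theorem}

When $\bar\Delta$ has irreducible characteristic polynomial, this is an explicit product (Corollary~\ref{cor:split}). Its value at $t=0$ is the answer \cite{BCRR,CT} to Niederreiter's splitting subspace problem \cite{Nied}. When $d=2$ and $\bar\Delta$ is diagonal with distinct entries, we get a deformation of the Touchard--Riordan formula (Corollary \ref{cor:touchard}).

The closest predecessor of Theorem \ref{thm:main} with two parameters is due to Mellit \cite{Mellit}, who obtained modified Macdonald polynomials by averaging over nilpotent matrices over $\Fq[[z]]$ of a fixed generic type. Our defect is modelled on his notion of degree, and like him we recognize Macdonald polynomials by triangularity. Theorem \ref{thm:main} differs in that it concerns a single arbitrary operator. Our proof also borrows the finite Fourier transform from Springer \cite{Springer}, and the construction of invariant measures from Ranga Rao \cite{Rao}.

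The appearance of $\nabla$ in lattice counting is known for certain homogeneous operators; see Hikita \cite{Hikita}, Kivinen \cite{Kiv}, Carlsson and Mellit \cite{CM}, and, for the formulation by Quot schemes, Kivinen and Trinh \cite{KTr}. A one-parameter analog of Theorem \ref{thm:nabla} for orbital integrals occurs in the work of Kivinen and Tsai \cite{KTs}, and a relation of this kind is suggested by the correspondence of Gorsky, Kivinen and Oblomkov \cite{GKO}. The recent preprint \cite{branches} treats plane branches by means of elliptic Hall operators. We have not compared it with Theorem \ref{thm:nabla}, and there may be overlap when the spectral curve is a branch.

Section \ref{sec:flags} collects what we need about $F_T$ and Macdonald polynomials. Section \ref{sec:krylov} shows that $Z_\mu(\Delta;t)$ is well defined and depends only on $\bar\Delta$. In Section \ref{sec:measure} we realize it as the density of a $\GL_n(K)$-invariant measure. Theorems \ref{thm:main}, \ref{thm:nabla} and \ref{thm:igusa} are then proved in Sections \ref{sec:macdonald}, \ref{sec:nabla} and \ref{sec:igusa} respectively.

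\section{Symmetric functions and invariant flags}\label{sec:flags}
We follow the notation of Macdonald \cite{Mac}. Partitions are compared in dominance order, $\lambda'$ is the conjugate of $\lambda$, and $n(\lambda)=\sum_i(i-1)\lambda_i$. Throughout, $q$ is a fixed prime power, $t$ is a formal variable, and symmetric functions have coefficients in $\mathbb{C}[[t]]$. The map $f\mapsto f[X(1-q)]$ is the $\mathbb{C}[[t]]$-algebra automorphism sending $p_r$ to $(1-q^r)p_r$. The substitutions $X(1-t)$, $X/(1-t)$ and so on are defined similarly. All of them are self-adjoint for the Hall scalar product. Put
\begin{align*}
\langle f,g\rangle_{q,t}=\Big\langle f\Big[X\frac{1-q}{1-t}\Big],\,g\Big\rangle.
\end{align*}
The Macdonald polynomials $P_\mu=P_\mu(X;q,t)$ are orthogonal for this form, and $P_\mu-m_\mu$ is a linear combination of the $m_\lambda$ with $\lambda<\mu$ \cite[VI.(4.7)]{Mac}. By \cite[VI.(6.19)]{Mac}, we have $\langle P_\mu,P_\mu\rangle_{q,t}=c'_\mu/c_\mu$, where
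\begin{align*}
c_\mu=\prod_{x\in\mu}(1-q^{a(x)}t^{l(x)+1}),\qquad c'_\mu=\prod_{x\in\mu}(1-q^{a(x)+1}t^{l(x)}),
\end{align*}
and $a(x),l(x)$ are the arm and leg lengths of the cell $x$. The dual basis is $Q_\mu=(c_\mu/c'_\mu)P_\mu$. These statements remain valid for our numerical value of $q$. Indeed, by \cite[VI.(7.13$'$)]{Mac} all denominators are products of factors $1-q^at^b$ with $a,b\geq0$ not both zero, and such factors are units of $\mathbb{C}[[t]]$.

\begin{lemma}\label{lem:char}
Suppose $G$ lies in the span of $\{s_\lambda:\lambda\leq\mu\}$ and $G[X\frac{1-q}{1-t}]$ lies in the span of $\{h_\lambda:\lambda\geq\mu\}$. Then $G$ is a multiple of $P_\mu$.
\end{lemma}
\begin{proof}
By the first condition, $G$ is a combination of the $P_\lambda$ with $\lambda\leq\mu$. By the second, $\langle G,m_\lambda\rangle_{q,t}=0$ for all $\lambda<\mu$. Hence $\langle G,P_\lambda\rangle_{q,t}=0$ for all $\lambda<\mu$.
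\end{proof}

The following standard properties of $F_T$ can be found in \cite[Sec.\ 2]{Ram}. It is a symmetric function, and $\langle F_T,h_\lambda\rangle$ counts the $T$-invariant flags with successive quotients of dimensions $\lambda_1,\lambda_2,\ldots$. If $T_1$ and $T_2$ have coprime characteristic polynomials, then $F_{T_1\oplus T_2}=F_{T_1}F_{T_2}$. We have
\begin{align}\label{eq:examples}
F_T=(q;q)_n\,h_n\Big[\frac X{1-q}\Big],\qquad F_T=h_n,\qquad F_T=p_n,
\end{align}
when $T$ is scalar, is regular nilpotent, or has irreducible characteristic polynomial, respectively.

Let $J_\lambda$ be a nilpotent matrix with Jordan block sizes $\lambda'_1,\lambda'_2,\ldots$, so that $\dim\ker J_\lambda^j=\lambda_1+\cdots+\lambda_j$. Then $F_{J_\lambda}$ is the modified Hall--Littlewood polynomial $q^{n(\lambda')}Q_{\lambda'}[X/(1-q^{-1});q^{-1}]$. Consequently $F_{J_\lambda}[X(1-q)]=(-q)^nq^{n(\lambda')}\,\omega Q_{\lambda'}(X;q^{-1})$, and the triangularity of Hall--Littlewood functions \cite[III.2]{Mac} gives
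\begin{align}\label{eq:nilpotent}
F_{J_\lambda}[X(1-q)]\in(-q)^nq^{n(\lambda')}\beta_\lambda\,s_\lambda+\operatorname{span}\{s_\rho:\rho>\lambda\},
\end{align}
where $\beta_\lambda=\prod_i(q^{-1};q^{-1})_{\lambda_i-\lambda_{i+1}}$.

Finally, divide the variables in the definition of $F_T$ into consecutive groups $X,tX,t^2X,\ldots$. This yields
\begin{align}\label{eq:coproduct}
F_T\Big[\frac X{1-t}\Big]=\sum_{U_0\subseteq U_1\subseteq\cdots}\ \prod_{j\geq0}t^{\,j\dim U_j/U_{j-1}}\,F_{T_j}.
\end{align}
Here the chains consist of invariant subspaces and reach $\Fq^n$, we set $U_{-1}=0$, and $T_j$ is the operator induced on $U_j/U_{j-1}$.

We need two more facts. Both are elementary forms of familiar properties of parabolic induction, and we include the proofs.

\begin{lemma}\label{lem:extension}
Let $T$ be a block triangular matrix over $\Fq$ with fixed diagonal blocks $T_1,\ldots,T_r$, whose remaining free entries are chosen uniformly at random. The expected value of $F_T$ is $F_{T_1}\cdots F_{T_r}$.
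\end{lemma}
\begin{proof}
By induction we may assume that $T=\left(\begin{smallmatrix}T_1&B\\0&T_2\end{smallmatrix}\right)$ acts on $V'\oplus V''$. A flag in $V'\oplus V''$ induces a flag $U'_\bullet$ in $V'$ by intersection and a flag $U''_\bullet$ in $V''$ by projection. Fix $U'_\bullet$ and $U''_\bullet$, and let $H$ be the space of maps $V''\to V'$ sending each $U''_i$ into $U'_i$. The flags inducing $U'_\bullet$ and $U''_\bullet$ are the images of $U'_\bullet\oplus U''_\bullet$ under the matrices $\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$, and they correspond bijectively to the classes $\phi\in\Hom(V'',V')/H$. Such a flag is $T$-invariant if and only if $U'_\bullet$ is $T_1$-invariant, $U''_\bullet$ is $T_2$-invariant, and $B+T_1\phi-\phi T_2\in H$. The last event has probability $|\Hom(V'',V')/H|^{-1}$. So each pair of invariant flags contributes exactly one invariant flag on average.
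\end{proof}

Divide $n\times n$ matrices into blocks of sizes $\mu_1,\ldots,\mu_d$, and let $\pp$ be the space of block upper triangular matrices. Its orthogonal complement $\pp^\perp$ for the form $\tr(AB)$ consists of the strictly block upper triangular matrices.

\begin{lemma}\label{lem:fourier}
Let $\psi:\MM_n(\Fq)\to\mathbb{C}$ satisfy $\psi(T+B)=\psi(T)$ for all $B\in\pp(\Fq)$. Then there exists $S$ in the span of $\{h_\lambda:\lambda\geq\mu\}$ such that
\begin{align*}
\sum_{g\in\GL_n(\Fq)}\psi(g^{-1}Tg)=\langle F_T,S\rangle\qquad\text{for all }T\in\MM_n(\Fq).
\end{align*}
\end{lemma}
\begin{proof}
Consider the Fourier transform on $\MM_n(\Fq)$ defined by the trace form and a nontrivial additive character. Let $\mathcal{C}_\mu$ be the space of class functions supported on the classes of the $J_\lambda$ with $\lambda\geq\mu$. The transform of $\psi$ is supported on $\pp^\perp$. Each $Y\in\pp^\perp$ is nilpotent with $\dim\ker Y^j\geq\mu_1+\cdots+\mu_j$. Hence the transform of the left hand side lies in $\mathcal{C}_\mu$.

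The function $T\mapsto\langle F_T,h_\lambda\rangle$ is the sum of the indicator functions of the stabilizer algebras of all flags $U_\bullet$ of type $\lambda$. Its transform at $Y$ is therefore a positive constant times the number of these flags with $YU_i\subseteq U_{i-1}$ for all $i$. It lies in $\mathcal{C}_\lambda$ and is nonzero at $J_\lambda$. By triangularity, these transforms for $\lambda\geq\mu$ form a basis of $\mathcal{C}_\mu$, and the lemma follows by Fourier inversion.
\end{proof}

\section{Krylov flags over finite local rings}\label{sec:krylov}
We keep the block decomposition determined by $\mu$. Let $P$ be the group of invertible elements of $\pp$, and let $\hh\supseteq\pp$ be the space of matrices whose $(i,j)$ block vanishes for $i>j+1$. The blocks of $A\in\hh$ in positions $(i+1,i)$ are denoted $B_1,\ldots,B_{d-1}$. They determine the class of $A$ in $\hh/\pp$. With $N=\sum_{i<j}\mu_i\mu_j$, we have
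\begin{align*}
\dim\pp=n^2-N,\qquad\dim\hh=n^2-N+D.
\end{align*}
For any ring $R$, we identify $R^{\mu_1}$ with the span of the first $\mu_1$ coordinate vectors of $R^n$.

\begin{proposition}\label{prop:hensel}
Fix $\be$ and let $k>\max_ie_i$. The number of Krylov flags over $\OO_k$ with shape $\mu$ and defect $\be$ is $q^{(k-1)D}\sigma_\be(\mu,\Delta)$, where $\sigma_\be(\mu,\Delta)$ depends only on $\be$, $\mu$ and the similarity class of $\bar\Delta$.
\end{proposition}
\begin{proof}
Consider the pairs $(g,W)$ with $g\in\GL_n(\OO_k)$ and $W\subseteq\OO_k^{\mu_1}$, such that $A=g^{-1}\Delta g$ lies in $\hh(\OO_k)$ and $W$ generates $\OO_k^n$ under $A$. Applying $g$ to $W$ and to the standard flag gives a Krylov flag, and each Krylov flag arises from $|P(\OO_k)|$ pairs. The defect is given by
\begin{align}\label{eq:defect}
e_i=\len\ \OO_k^{\mu_i}/B_{i-1}\cdots B_1W.
\end{align}
By Nakayama's lemma, the generating condition depends only on $\bar A$ and on the image $\bar W$ of $W$ in $\Fq^n$.

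Fix $\bar g$ such that $\bar A\in\hh(\Fq)$ and $\Fq^{\mu_1}$ generates $\Fq^n$ under $\bar A$. We claim that the map $g\mapsto g^{-1}\Delta g$ from $\GL_n$ to $\MM_n/\pp$ has surjective differential at $\bar g$. The differential is $C\mapsto[\bar A,C]$. An element $Y\in\pp^\perp$ orthogonal to its image commutes with $\bar A$. Since $Y$ vanishes on the generating subspace $\Fq^{\mu_1}$, it is zero. This proves the claim. By Hensel's lemma, each lift $(B_1,\ldots,B_{d-1})$ to $\OO_k$ of the class of $\bar A$ comes from exactly $q^{(k-1)\dim\pp}$ lifts $g$ of $\bar g$.

Since $|P(\OO_k)|=q^{(k-1)\dim\pp}|P(\Fq)|$, the number we seek is $|P(\Fq)|^{-1}$ times the number of tuples $(\bar g,B_1,\ldots,B_{d-1},W)$ in which the $B_i$ lift the blocks of $\bar A$, the space $\bar W$ generates under $\bar A$, and \eqref{eq:defect} holds. This description involves only $\bar\Delta$, and the count is unchanged by conjugation. As $e_i<k$, the quotients in \eqref{eq:defect} are killed by $\pi^{k-1}$. So, on passing from $k$ to $k+1$, the modules $W$ correspond bijectively and the $e_i$ are unaffected by the choice of lifts of the $B_i$. There are $q^D$ such choices.
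\end{proof}

We may therefore write $Z_\mu(T;t)$ for $T\in\MM_n(\Fq)$.

\begin{example}
Let $\mu=(2,1)$, so that $D=2$ and $\gamma=(-1,2)$. Suppose $\bar\Delta$ is diagonal with three distinct entries. If $e_1=0$, then $e_2=0$ and $\bar V_1$ is one of the $q^2+q-2$ planes which are not invariant. If $e_1\geq1$, then $\bar W$ is one of the $(q-1)^2$ lines which generate $\Fq^3$, and there are $q^{e_1-1}$ modules $W$ with given $V_1$ and $\bar W$. Among the planes $\bar V_1$ containing $\bar W$, the plane $\bar W+\bar\Delta\bar W$ gives $1\leq e_2\leq e_1$ and the other $q$ give $e_2=0$. Thus
\begin{align*}
\sigma_{(1,0)}=q(q-1)^2,\qquad\sigma_{(2,0)}=q^2(q-1)^2,\qquad\sigma_{(1,1)}=(q-1)^2,
\end{align*}
and $Z_\mu(\Delta;t)=(q-1)(q+2)+(q-1)^2t+(q-1)^2(q+1)t^2+\cdots$. This agrees with the value given by Corollary \ref{cor:diag}, namely
\begin{align*}
(q-1)\,a_{(2,1),(1,1,1)}(q,t)=(q-1)\frac{(1-t)(2+q+t+2qt)}{1-qt^2}.
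\end{align*}
\end{example}

Nilpotent matrices supply one of the two conditions in Lemma \ref{lem:char}, as well as the normalization.

\begin{proposition}\label{prop:nilpotent}
We have $Z_\mu(J_\lambda;t)=0$ unless $\lambda\leq\mu$, and $Z_\mu(J_\mu;t)=q^D$.
\end{proposition}
\begin{proof}
Put $T=J_\lambda$ and $V=\Fq^n$. Given a Krylov flag, let $\bar W_j=\bar W+\cdots+T^{j-1}\bar W\subseteq\bar V_j$. Since $\bar W$ generates $V$, we have $\bar W_j+T^jV=V$. Therefore
\begin{align*}
\lambda_1+\cdots+\lambda_j\leq\dim\bar W_j\leq\mu_1+\cdots+\mu_j,
\end{align*}
which proves the first assertion. If $\lambda=\mu$, then $\bar W_j=\bar V_j$ for all $j$, so the defect is zero by Nakayama's lemma. Hence $Z_\mu(J_\mu;t)=\sigma(\mu,J_\mu)$.

Suppose $\bar W$ has profile $\mu$ under $T=J_\mu$. Then $\bar W_j\cap T^jV=0$ by dimensions. So the kernel of the surjection $T^j:\bar W\to\bar W_{j+1}/\bar W_j$ is $\bar W\cap\ker T^j$, and it has dimension $\mu_1-\mu_{j+1}$. A basis of $\bar W$ adapted to these kernels generates Jordan chains of lengths $\mu'_1,\mu'_2,\ldots$. These chains span $V$, so they form a Jordan basis. Conversely, the generators of the chains in any Jordan basis span a subspace with profile $\mu$.

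The number of Jordan bases is the order of the centralizer of $T$, which is $q^{\sum_j\mu_j^2}\beta_\mu$ by \cite[II.(1.6)]{Mac}. The number of adapted bases of a given $\bar W$ is the order of a parabolic subgroup of $\GL(\bar W)$ with block sizes $\mu_j-\mu_{j+1}$, which is $q^{\sum_j\mu_j(\mu_j-\mu_{j+1})}\beta_\mu$. The quotient is $q^D$.
\end{proof}

\section{Invariant lattices and an invariant measure}\label{sec:measure}
For $T\in\MM_n(\Fq)$, let $\EE_T$ denote the average, for Haar measure, over all $\Delta\in\MM_n(\OO)$ with $\bar\Delta=T$. Averages and integrals of power series in $t$ are taken coefficientwise. The next proposition is the source of the substitution $X/(1-t)$.

\begin{proposition}\label{prop:average}
For each $T\in\MM_n(\Fq)$, we have $\EE_T\,\FF_\Delta=F_T[X/(1-t)]$.
\end{proposition}
\begin{proof}
To a submodule $L\subseteq\OO^n$ of finite index, attach the chain $U_0\subseteq U_1\subseteq\cdots$ in which $U_j$ is the image of $\pi^{-j}L\cap\OO^n$ in $\Fq^n$. Choose a basis $v_1,\ldots,v_n$ of $\OO^n$ such that $L=\bigoplus_i\pi^{a_i}\OO v_i$ with $a_1\leq\cdots\leq a_n$. Then $U_j$ is spanned by the $\bar v_i$ with $a_i\leq j$, and $\ind L=\sum_jj\dim U_j/U_{j-1}$. Every chain which reaches $\Fq^n$ arises in this way. If $L$ is $\Delta$-invariant, then its chain is $T$-invariant.

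Fix a $T$-invariant chain and a lattice $L$ with this chain. Let $\mathcal{P}\subseteq\MM_n(\OO)$ be the ring of matrices whose reduction preserves the chain, and let $\mathcal{A}\subseteq\mathcal{P}$ be the subring preserving $L$. In the basis $v_i$, these rings are defined by conditions on the entries $x_{ij}$ with $a_i>a_j$. The condition is $\pi\mid x_{ij}$ for $\mathcal{P}$ and $\pi^{a_i-a_j}\mid x_{ij}$ for $\mathcal{A}$. The group $\mathcal{P}^\times$ acts transitively on the lattices with the given chain, and the stabilizer of $L$ is $\mathcal{A}^\times$. In both rings invertibility depends only on the diagonal blocks, so the number of these lattices is the additive index $[\mathcal{P}:\mathcal{A}]$.

A random lift $\Delta$ of $T$ preserves $L$ with probability $[\mathcal{P}:\mathcal{A}]^{-1}$. When it does, $\Delta_L$ has entries $\pi^{a_j-a_i}x_{ij}$. Thus, conditionally on this event, $\bar\Delta_L$ is block lower triangular, its diagonal blocks are the operators $T_j$ induced on $U_j/U_{j-1}$, and the entries below them are independent and uniform. By Lemma \ref{lem:extension}, the lattices with the given chain contribute $t^{\ind L}\prod_jF_{T_j}$ in total. Now apply \eqref{eq:coproduct}.
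\end{proof}

We now pass to the field $K$. Let $v$ be its valuation, and put $\ind M=v(\det g)$ for any lattice $M=g\OO^r$ in $K^r$. Let $\XX$ be the set of pairs $(A,W)$, where $A\in\MM_n(K)$ and $W\subset K^n$ is a finitely generated $\OO$-module whose $K$-span has $A$-profile $\mu$. The group $\GL_n(K)$ acts on $\XX$ by $g\cdot(A,W)=(gAg^{-1},gW)$.

Let $\YY\subseteq\XX$ consist of the pairs for which $A\in\hh(K)$, all the $B_i$ are surjective, and $W$ is a lattice in $K^{\mu_1}$. On $\YY$, define $\be=(e_1,\ldots,e_d)$ by
\begin{align*}
e_i(A,W)=\ind(B_{i-1}\cdots B_1W).
\end{align*}
The group $P(K)$ preserves $\YY$. If $p\in P(K)$ has diagonal blocks $p_1,\ldots,p_d$, then it replaces $B_i$ by $p_{i+1}B_ip_i^{-1}$, and so
\begin{align}\label{eq:shift}
e_i(p\cdot y)=e_i(y)+v(\det p_i).
\end{align}
Since $\GL_n(\OO)$ acts transitively on the flags of a given type in $K^n$, each $x\in\XX$ can be written as $u\cdot y$ with $u\in\GL_n(\OO)$ and $y\in\YY$. The element $u$ is unique up to $P(\OO)$, so we may define $\be(x)=\be(y)$. The decomposition $\GL_n(K)=\GL_n(\OO)P(K)$ and \eqref{eq:shift} give
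\begin{align}\label{eq:degree}
|\be(g\cdot x)|=|\be(x)|+v(\det g)\qquad(g\in\GL_n(K)).
\end{align}

\begin{definition}
Let $\Omega$ be the measure on $\XX$ given by
\begin{align*}
\int\phi\,d\Omega=c\int_{\GL_n(\OO)}\int_{\hh(K)}\sum_W\phi\big(u\cdot(A,W)\big)\,q^{\gamma\cdot\be(A,W)}\,dA\,du
\end{align*}
for measurable $\phi\geq0$. Here $W$ runs over the lattices in $K^{\mu_1}$, the sets $\GL_n(\OO)$ and $\hh(\OO)$ have Haar measure $1$, and $c=q^{D-N}|\GL_n(\Fq)/P(\Fq)|$.
\end{definition}

The matrices for which some $B_i$ is not surjective form a null set and are ignored. The following lemma explains the choice of the exponents $\gamma_i$.

\begin{lemma}\label{lem:invariant}
The measure $\Omega$ is invariant under $\GL_n(K)$.
\end{lemma}
\begin{proof}
Let $\delta(p)$ be the factor by which conjugation by $p\in P(K)$ scales Haar measure on $\pp(K)$. The determinant of conjugation by $p$ on $\hh/\pp$ is
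\begin{align*}
\prod_{i=1}^{d-1}(\det p_{i+1})^{\mu_i}(\det p_i)^{-\mu_{i+1}}=\prod_{i=1}^d(\det p_i)^{\gamma_i}.
\end{align*}
So $p$ scales $dA$ by $\delta(p)\,q^{-\sum_i\gamma_iv(\det p_i)}$. By \eqref{eq:shift}, it scales the measure $\sum_Wq^{\gamma\cdot\be}\,dA$ on $\YY$ by $\delta(p)$. Hence the function
\begin{align*}
\varphi(g)=\int_{\hh(K)}\sum_W\phi\big(g\cdot(A,W)\big)\,q^{\gamma\cdot\be(A,W)}\,dA
\end{align*}
satisfies $\varphi(gp)=\delta(p)^{-1}\varphi(g)$. A function with this property is a density on the flag variety $\GL_n(K)/P(K)$, and it is a standard fact that $\int_{\GL_n(\OO)}\varphi(gu)\,du$ is then independent of $g\in\GL_n(K)$ \cite[Sec.\ 1]{BZ}. This is the assertion.
\end{proof}

For a lattice $L$ in $K^n$, let $\XX(L)$ be the set of $(A,W)\in\XX$ with $\sum_{j\geq0}A^jW=L$. Let $\XX^+$ be the set of $(A,W)\in\XX$ with $A\in\MM_n(\OO)$ and $W\subseteq\OO^n$. On $\XX^+$ all the $e_i$ are nonnegative. Define
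\begin{align*}
\widehat Z_\mu(\Delta;t)=\sum_Lt^{\ind L}\,Z_\mu(\Delta_L;t),
\end{align*}
summed over the $\Delta$-invariant lattices $L\subseteq\OO^n$. By Proposition \ref{prop:hensel}, the coefficient of $t^r$ in this series depends only on $\Delta$ modulo $\pi^{r+1}$.

\begin{proposition}\label{prop:density}
For every measurable function $\phi\geq0$ on $\MM_n(\OO)$,
\begin{align}
\int_{\XX(\OO^n)}\phi(A)\,t^{|\be|}\,d\Omega&=\int_{\MM_n(\OO)}\phi(\Delta)\,Z_\mu(\Delta;t)\,d\Delta,\label{eq:density}\\
\int_{\XX^+}\phi(A)\,t^{|\be|}\,d\Omega&=\int_{\MM_n(\OO)}\phi(\Delta)\,\widehat Z_\mu(\Delta;t)\,d\Delta.\label{eq:densityhat}
\end{align}
\end{proposition}
\begin{proof}
Fix $\be$, an integer $k>\max_ie_i$ and $\Delta\in\MM_n(\OO)$. Consider the set of $(A,W)\in\XX(\OO^n)$ with defect $\be$ and $A\equiv\Delta$ modulo $\pi^k$. In the integral defining its measure, the integrand depends only on the reductions of $u$, $A$ and $W$ modulo $\pi^k$. The contributing reductions are the pairs $(g,W)$ in the proof of Proposition \ref{prop:hensel}. The measure is therefore
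\begin{align*}
c\,q^{\gamma\cdot\be}\,q^{-k\dim\hh}\,\frac{|P(\OO_k)|}{|\GL_n(\OO_k)|}\,q^{(k-1)D}\sigma_\be(\mu,\Delta)=q^{-kn^2}\,q^{\gamma\cdot\be}\sigma_\be(\mu,\Delta),
\end{align*}
because $|\GL_n(\OO_k)/P(\OO_k)|=q^{(k-1)N}|\GL_n(\Fq)/P(\Fq)|$. The residue class of $\Delta$ has volume $q^{-kn^2}$, so this proves \eqref{eq:density}.

The set $\XX^+$ is the disjoint union of the sets $\XX^+\cap\XX(L)$ over all lattices $L\subseteq\OO^n$. Extend $\phi$ by zero to $\MM_n(K)$ and write $L=g\OO^n$, so that $\XX(L)=g\cdot\XX(\OO^n)$. By Lemma \ref{lem:invariant}, \eqref{eq:degree} and \eqref{eq:density},
\begin{align*}
\int_{\XX(L)}\phi(A)\,t^{|\be|}\,d\Omega=t^{\ind L}\int_{\MM_n(\OO)}\phi(g\Delta'g^{-1})\,Z_\mu(\Delta';t)\,d\Delta'.
\end{align*}
Substitute $\Delta=g\Delta'g^{-1}$, which preserves Haar measure on $\MM_n(K)$. The integral on the right becomes the integral of $\phi(\Delta)Z_\mu(\Delta_L;t)$ over all $\Delta\in\MM_n(\OO)$ with $\Delta L\subseteq L$. Summing over $L$ gives \eqref{eq:densityhat}.
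\end{proof}

\section{Krylov flags and Macdonald polynomials}\label{sec:macdonald}
We can now verify both conditions of Lemma \ref{lem:char}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:densityhat} to the indicator function of the set of lifts of $T\in\MM_n(\Fq)$. By the definition of $\Omega$, the average $\EE_T\,\widehat Z_\mu(\Delta;t)$ is a fixed constant times $\sum_{g\in\GL_n(\Fq)}\psi(g^{-1}Tg)$, where
\begin{align*}
\psi(T)=\int_{A\in\hh(\OO),\ \bar A=T}\ \sum_{W\subseteq\OO^{\mu_1}}q^{\gamma\cdot\be(A,W)}\,t^{|\be(A,W)|}\,dA.
\end{align*}
Each coefficient of this series is finite, since only finitely many $\be$ and $W$ contribute to it. The integrand depends only on the class of $A$ modulo $\pp$, so $\psi$ is invariant under translation by $\pp(\Fq)$. By Lemma \ref{lem:fourier}, applied to each coefficient, there exists $S$ in the $\mathbb{C}[[t]]$-span of $\{h_\lambda:\lambda\geq\mu\}$ such that
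\begin{align*}
\EE_T\,\widehat Z_\mu(\Delta;t)=\langle F_T,S\rangle\qquad\text{for all }T.
\end{align*}

Put $R=S[X(1-t)]$ and $\eta(T)=Z_\mu(T;t)-\langle F_T,R\rangle$. Proposition \ref{prop:average} gives $\EE_T\langle\FF_\Delta,R\rangle=\langle F_T,S\rangle$. Hence
\begin{align*}
\EE_T\sum_Lt^{\ind L}\,\eta(\bar\Delta_L)=0\qquad\text{for all }T.
\end{align*}
If all values of $\eta$ are divisible by $t^r$, then modulo $t^{r+1}$ only $L=\OO^n$ contributes to this sum, and so all values of $\eta$ are divisible by $t^{r+1}$. Thus $\eta=0$. Setting $G=R[X/(1-q)]$, we have shown that
\begin{align*}
Z_\mu(T;t)=\big\langle F_T[X(1-q)],G\big\rangle\qquad\text{and}\qquad G\Big[X\frac{1-q}{1-t}\Big]=S.
\end{align*}

By Proposition \ref{prop:nilpotent}, $G$ is orthogonal to $F_{J_\lambda}[X(1-q)]$ whenever $\lambda\not\leq\mu$. These $\lambda$ form an upper set for dominance order. By \eqref{eq:nilpotent}, the corresponding functions have the same span as the $s_\lambda$ with $\lambda\not\leq\mu$. So $G$ lies in the span of $\{s_\lambda:\lambda\leq\mu\}$, and Lemma \ref{lem:char} shows that $G=\epsilon P_\mu$ for some $\epsilon\in\mathbb{C}[[t]]$.

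To find $\epsilon$, take $T=J_\mu$. Proposition \ref{prop:nilpotent} and \eqref{eq:nilpotent} give $q^D=\epsilon\,(-q)^nq^{n(\mu')}\beta_\mu$. Write $r_i=\mu_i-\mu_{i+1}$ for $i\geq1$. Then
\begin{align*}
n+n(\mu')=\sum_i\binom{\mu_i+1}2,\qquad\beta_\mu=(-1)^{\mu_1}\prod_iq^{-\binom{r_i+1}2}(q;q)_{r_i}.
\end{align*}
Since $\sum_ir_i=\mu_1$ and $\sum_ir_i^2=2\sum_i\mu_i^2-\mu_1^2-2D$, we have
\begin{align*}
D-\sum_i\binom{\mu_i+1}2+\sum_i\binom{r_i+1}2=\sum_{j\geq2}\binom{\mu_j}2.
\end{align*}
It follows that $\epsilon=\epsilon_\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
By \eqref{eq:examples} and multiplicativity, $F_{\bar\Delta}[X(1-q)]=h_\nu\prod_i(q;q)_{\nu_i}$. The result follows from Theorem \ref{thm:main}, since $\langle h_\nu,P_\mu\rangle=a_{\mu\nu}(q,t)$.
\end{proof}

In the irreducible case, the product formula of Bender, Coley, Robbins and Rumsey remains a product for all $t$. Below, $(i,j)$ denotes the cell in row $i$ and column $j$.

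\begin{corollary}\label{cor:irreducible}
If $\bar\Delta$ has irreducible characteristic polynomial, then
\begin{align*}
Z_\mu(\Delta;t)=\epsilon_\mu\,\frac{(1-q^n)(1-t^n)}{c_\mu}\prod_{\substack{(i,j)\in\mu\\(i,j)\neq(1,1)}}(t^{i-1}-q^{j-1}).
\end{align*}
\end{corollary}
\begin{proof}
By \cite[VI.(6.17)]{Mac}, the specialization $p_r\mapsto(1-u^r)/(1-t^r)$ sends $c_\mu P_\mu$ to $\prod_{(i,j)\in\mu}(t^{i-1}-q^{j-1}u)$. Divide by $1-u$ and let $u\to1$. Only the term $p_n$ of the power sum expansion survives, and we obtain
\begin{align}\label{eq:pn}
\langle p_n,P_\mu\rangle=\frac{1-t^n}{c_\mu}\prod_{(i,j)\neq(1,1)}(t^{i-1}-q^{j-1}).
\end{align}
Now use Theorem \ref{thm:main} with $F_{\bar\Delta}=p_n$.
\end{proof}

\section{The nabla operator and diagonal operators}\label{sec:nabla}
Summing Theorem \ref{thm:main} over invariant lattices gives
\begin{align}\label{eq:zhat}
\widehat Z_\mu(\Delta;t)=\epsilon_\mu\big\langle\FF_\Delta[X(1-q)],P_\mu\big\rangle=\epsilon_\mu\big\langle\FF_\Delta[X(1-t)],P_\mu\big\rangle_{q,t}.
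\end{align}
In other words, the densities $\widehat Z_\mu$ are the coefficients in a Macdonald expansion:
\begin{align}\label{eq:expansion}
\FF_\Delta=\sum_{\mu\vdash n}\epsilon_\mu^{-1}\,\widehat Z_\mu(\Delta;t)\;Q_\mu\Big[\frac X{1-t}\Big].
\end{align}
We show that each coefficient is homogeneous in $\Delta$.

\begin{proposition}\label{prop:homogeneous}
We have $\widehat Z_\mu(\pi\Delta;t)=q^{\binom n2-n(\mu')}\,t^{n(\mu)}\,\widehat Z_\mu(\Delta;t)$.
\end{proposition}
\begin{proof}
The map $(A,W)\mapsto(\pi A,W)$ is a bijection from $\XX^+$ onto the part of $\XX^+$ where $A\in\pi\MM_n(\OO)$. It increases $e_i$ by $(i-1)\mu_i$. So it increases $|\be|$ by $n(\mu)$, and it increases $\gamma\cdot\be$ by
\begin{align*}
\sum_i(i-1)\mu_i(\mu_{i-1}-\mu_{i+1})=D.
\end{align*}
It scales $dA$ by $q^{-\dim\hh}$, and hence scales $\Omega$ by $q^{D-\dim\hh}=q^{N-n^2}$. Applying \eqref{eq:densityhat} to both sets, we find for every $\phi$ that
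\begin{align*}
\int_{\pi\MM_n(\OO)}\phi(\pi^{-1}\Delta)\,\widehat Z_\mu(\Delta;t)\,d\Delta=q^{N-n^2}\,t^{n(\mu)}\int_{\MM_n(\OO)}\phi(\Delta)\,\widehat Z_\mu(\Delta;t)\,d\Delta.
\end{align*}
The left hand side equals $q^{-n^2}\int_{\MM_n(\OO)}\phi(\Delta)\widehat Z_\mu(\pi\Delta;t)\,d\Delta$. The coefficients of $\widehat Z_\mu$ are locally constant, so $\widehat Z_\mu(\pi\Delta;t)=q^Nt^{n(\mu)}\widehat Z_\mu(\Delta;t)$ for every $\Delta$. Finally, $N=\binom n2-n(\mu')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nabla}]
By definition, $\nabla_{q,t}$ has eigenvalue $q^{n(\mu')}t^{n(\mu)}$ on the modified Macdonald polynomial $\widetilde H_\mu$, which is a scalar multiple of $P_\mu[X/(1-t^{-1});q,t^{-1}]$. We have $P_\mu(X;q^{-1},t^{-1})=P_\mu(X;q,t)$ by \cite[VI.(4.14)]{Mac}, and $f[X/(1-t^{-1})]=(-t)^n\,\omega f[X/(1-t)]$ for $f$ of degree $n$. Thus the operator defined in degree $n$ by
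\begin{align*}
\Nab=q^{\binom n2}\,\omega\,\nabla_{q^{-1},t}\,\omega
\end{align*}
has eigenvalue $q^{\binom n2-n(\mu')}t^{n(\mu)}$ on $Q_\mu[X/(1-t)]$. By \eqref{eq:expansion} and Proposition \ref{prop:homogeneous}, $\FF_{\pi\Delta}=\Nab\FF_\Delta$.
\end{proof}

To compute with Theorem \ref{thm:nabla}, we need initial values.

\begin{lemma}\label{lem:initial}
Let $\Delta\in\MM_n(\OO)$.
\begin{enumerate}
\item For each $a\in\OO$, we have $\FF_{\Delta+aI}=\FF_\Delta$.
\item If $\Delta=\Delta_1\oplus\Delta_2$, and $\bar\Delta_1,\bar\Delta_2$ have coprime characteristic polynomials, then $\FF_\Delta=\FF_{\Delta_1}\FF_{\Delta_2}$.
\item If $\OO[\Delta]$ is a discrete valuation ring with residue field $\mathbb{F}_{q^f}$, and $\OO^n$ has rank $r$ over it, then $\FF_\Delta=F_{\bar\Delta}/(t^f;q^f)_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. In (2), the projections onto the two summands lie in $\OO[\Delta]$, so every invariant lattice is a direct sum of invariant lattices for $\Delta_1$ and $\Delta_2$. In (3), every invariant lattice is free of rank $r$ over $\OO[\Delta]$, so every $\Delta_L$ is similar to $\Delta$. Counting Hermite normal forms over $\OO[\Delta]$ gives $\sum_Lt^{\ind L}=1/(t^f;q^f)_r$.
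\end{proof}

\begin{theorem}\label{thm:diagonal}
Let $\Delta=\diag(a_1,\ldots,a_n)$ with $a_i\in\OO$. If all the $a_i$ are equal, then
\begin{align*}
\FF_\Delta=\frac{(q;q)_n}{(t;q)_n}\,h_n\Big[\frac X{1-q}\Big].
\end{align*}
Otherwise let $k=\min_{i,j}v(a_i-a_j)$. Sort the elements $(a_i-a_1)/\pi^k$ into residue classes modulo $\pi$, and let $\Delta_1,\ldots,\Delta_r$ be the diagonal matrices formed from the classes. Then $r\geq2$ and
\begin{align*}
\FF_\Delta=\Nab^k\big(\FF_{\Delta_1}\cdots\FF_{\Delta_r}\big).
\end{align*}
In particular, $\FF_\Delta$ is given by a rational expression in $q$ and $t$ which depends only on the valuations $v(a_i-a_j)$.
\end{theorem}
\begin{proof}
The first formula follows from Lemma \ref{lem:initial}(3) and \eqref{eq:examples}. In the second case, $\Delta-a_1I$ is conjugate to $\pi^k(\Delta_1\oplus\cdots\oplus\Delta_r)$ by a permutation matrix. Apply Theorem \ref{thm:nabla} and parts (1) and (2) of Lemma \ref{lem:initial}. The last assertion follows by induction on $n$.
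\end{proof}

\begin{example}
For $\Delta=\diag(0,\pi)$, the theorem gives
\begin{align*}
\FF_\Delta=\frac{\Nab(p_1^2)}{(1-t)^2}=\frac{(1+(q-1)t)\,s_2+q\,s_{11}}{(1-t)^2}.
\end{align*}
This can be checked directly. For $a,b\geq0$, the lattice $\pi^a\OO\oplus\pi^b\OO$ contributes $t^{a+b}(s_2+qs_{11})$. It has $q-1$ sublattices of index $q$ which project onto both summands, and each contributes $t^{a+b+1}s_2$. There are no other invariant lattices. Similarly, for $\Delta=\diag(0,\pi,\pi^2)$ the theorem gives $\FF_\Delta=\Nab\big(p_1\,\Nab(p_1^2)\big)/(1-t)^3$.
\end{example}

\begin{example}
If the characteristic polynomial of $\Delta$ is Eisenstein, then $\FF_\Delta=h_n/(1-t)$ by Lemma \ref{lem:initial}(3). Hence
\begin{align*}
\omega\FF_{\pi^k\Delta}=\frac{q^{k\binom n2}}{1-t}\,\nabla_{q^{-1},t}^k\,s_{(1^n)}.
\end{align*}
For the curve $y^n=z^{kn+1}$, this links lattice counts to the symmetric function of the shuffle theorem, as in \cite{Hikita,KTr}. The argument here uses neither an affine paving nor the shuffle theorem.
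\end{example}

\begin{remark}
Theorem \ref{thm:nabla} holds for all matrices, but together with Lemma \ref{lem:initial} it does not evaluate $\FF_\Delta$ for all matrices. For instance, these rules do not apply to a matrix with characteristic polynomial $x^5-\pi^2$.
\end{remark}

\section{Igusa zeta functions and the Touchard--Riordan formula}\label{sec:igusa}
In this section $n=md$ and $\mu=(m^d)$, so that $\gamma\cdot\be=m(e_d-e_1)$. We compare $\Omega$ with Haar measure by means of the following standard fact. If $C$ is a Haar random element of $\MM_{r\times m}(\OO)$ with $r\geq m$, then $C$ has the same distribution as $u\binom{C_0}{0}$, where $u\in\GL_r(\OO)$ is Haar random and $C_0\in\MM_m(\OO)$ is independent of $u$, with density proportional to $|\det C_0|^{r-m}$. Indeed, both measures extend to the matrices of rank $m$ over $K$, where they are invariant under $\GL_r(\OO)$ on the left and are scaled by $|\det h|^r$ under $h\in\GL_m(K)$ on the right. The combined action is transitive, so the measures are proportional.

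\begin{proof}[Proof of Theorem \ref{thm:igusa}]
Let $(A,B)$ be Haar random in $\MM_n(\OO)\times\MM_{n\times m}(\OO)$. Apply the fact above to $B$, and conjugate $A$ accordingly. Next apply it to the part of the first block column of $A$ lying below the diagonal block, then to the corresponding part of the second block column, and so on. Each step leaves the blocks already reduced unchanged and the remaining entries Haar distributed. We conclude that $(A,B)$ is distributed as $\big(uA'u^{-1},u\binom{B_0}{0}\big)$, where $u\in\GL_n(\OO)$ is Haar random and $(A',B_0)\in\hh(\OO)\times\MM_m(\OO)$ has density proportional to
\begin{align*}
\prod_{i=0}^{d-1}|\det B_i|^{m(d-1-i)}.
\end{align*}
Here $B_1,\ldots,B_{d-1}$ are the subdiagonal blocks of $A'$.

Put $W=B_0\OO^m$, so that $e_j=v(\det B_{j-1}\cdots B_0)$. The density above equals $q^{-m(e_1+\cdots+e_{d-1})}$. The matrices $B_0$ with a given $W$ have volume proportional to $q^{-me_1}$. The product of these two factors is $q^{\gamma\cdot\be-m|\be|}$. Thus the distribution of $(A,B\OO^m)$ is a constant multiple of $q^{-m|\be|}\,\Omega$ on $\XX^+$.

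The Krylov matrix of $A'$ and $\binom{B_0}{0}$ is block upper triangular with diagonal blocks $B_{j-1}\cdots B_0$, so its determinant has valuation $|\be|$. For each $r$, the volume of the set of $B$ for which the Krylov determinant has valuation $r$ is a locally constant function of $\Delta$. It now follows from \eqref{eq:densityhat} that
\begin{align*}
I_\Delta(s)=\kappa\,\widehat Z_\mu(\Delta;q^{-s-m})
\end{align*}
as power series in $q^{-s}$, for all $\Delta$ and a constant $\kappa$. The constant term on the left is $q^{-nm}|\GL_m(\Fq)|\,\sigma(\mu,\bar\Delta)$, and on the right it is $\kappa\,\sigma(\mu,\bar\Delta)$. Since $\sigma(\mu,J_\mu)\neq0$, we get
\begin{align*}
\kappa=q^{-nm}|\GL_m(\Fq)|=(-1)^mq^{\binom m2-nm}(q;q)_m.
\end{align*}
Hence $\kappa\,\epsilon_\mu=(-1)^nq^{-n(m+1)/2}$, and the theorem follows from \eqref{eq:zhat}.
\end{proof}

Together with Theorem \ref{thm:diagonal}, this determines $I_\Delta(s)$ for every diagonal matrix over $\OO$. We end with two cases that have closed forms.

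\begin{corollary}\label{cor:split}
If $\bar\Delta$ has irreducible characteristic polynomial, then with $t=q^{-s-m}$,
\begin{align*}
I_\Delta(s)=(1-q^{-n})\,\frac{\prod_{(i,j)\neq(0,0)}(1-q^{-j}t^i)}{\prod_{(i,j)}(1-q^jt^{i+1})},
\end{align*}
where $0\leq i<d$ and $0\leq j<m$ in both products.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:initial}(3), $\FF_\Delta=p_n/(1-t^n)$. Apply Theorem \ref{thm:igusa} and \eqref{eq:pn}, and write $t^i-q^j=-q^j(1-q^{-j}t^i)$. The signs and the remaining powers of $q$ cancel.
\end{proof}

For $d=1$ this is Igusa's formula for the zeta function of the generic determinant. At $s=0$ the numerator and the denominator both become $\prod_{r=1}^n(1-q^{-r})$, so the value is $1$, as it must be.

\begin{corollary}\label{cor:touchard}
Let $d=2$ and suppose $\bar\Delta$ is diagonal with $2m$ distinct entries. Then with $t=q^{-s-m}$,
\begin{align*}
I_\Delta(s)=q^{-m(m+1)}\,\frac{(q;q)_m\,(qt;q)_m}{(t;q)_m\,(t^2;q)_m}\,\sum_{i=0}^mC_i\binom{2m}{m-i},
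\end{align*}
where $C_0=1$ and
\begin{align*}
C_i=(1+q^i)\,\frac{(t-1)(t-q)\cdots(t-q^{i-1})}{(qt;q)_i}\qquad(i\geq1).
\end{align*}
\end{corollary}
\begin{proof}
Here $\FF_\Delta=p_1^{2m}/(1-t)^{2m}$, so Theorem \ref{thm:igusa} gives
\begin{align*}
I_\Delta(s)=q^{-m(m+1)}\,\frac{c'_{(m,m)}}{c_{(m,m)}}\,\langle p_1^{2m},Q_{(m,m)}\rangle_{q,t}.
\end{align*}
The ratio $c'_{(m,m)}/c_{(m,m)}$ is the fraction in the statement. For two equal rows, the formula of Jing and J\'ozefiak \cite{JJ} (see also \cite{LS}) states that $Q_{(m,m)}=\sum_{i=0}^mC_i\,Q_{(m+i)}Q_{(m-i)}$. The products of one-row functions $Q_{(r)}$ are dual to the monomial symmetric functions for $\langle\cdot,\cdot\rangle_{q,t}$. Hence $\langle p_1^{2m},Q_{(m+i)}Q_{(m-i)}\rangle_{q,t}=\binom{2m}{m-i}$, and the result follows.
\end{proof}

At $t=0$, the sum in Corollary \ref{cor:touchard} becomes
\begin{align*}
\sum_{i=0}^m(-1)^i\left[\binom{2m}{m-i}-\binom{2m}{m-i-1}\right]q^{\binom{i+1}2}.
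\end{align*}
This is the Touchard--Riordan sum, which equals $(1-q)^m$ times the polynomial enumerating perfect matchings of $2m$ points by crossings. We thus recover the finite field interpretation of this sum found by Prasad and Ram \cite{PR}.

\end{document}
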